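\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\db}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\mathrm{vol}}
\title{Periodic instantons from holomorphic spheres:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Norbury proved that the based holomorphic spheres in an orbit of the loop
group inject into the moduli space of periodic instantons. We give a simpler
proof, for every compact group and every orbit, in which the implicit function
theorem and the maximum principle take the place of the heat flow. The proof
also shows that these instantons have quadratic curvature decay.
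\end{abstract}

\section{Introduction}

A periodic instanton, or caloron, is a smooth connection $B$ on the trivial
$G$-bundle over $S^1\times\R^3$ whose curvature is square integrable and
satisfies
\[ *F_B=-F_B. \]
Here $G$ is any compact Lie group. We fix an embedding $G\subset U(n)$, so that
$G^c=G\exp(i\g)$ is a group of matrices. The circle has radius $1/\mu$ and arc
length $t$. If $B=A+\Phi\,dt$, the equation reads
$*F_A=d_A\Phi-\partial_tA$ on $\R^3$.

After the work of Nahm \cite{Nahm}, Garland and Murray \cite{GM} interpreted
these connections as monopoles for the loop group, and conjectured that they
correspond to holomorphic spheres in its flag manifolds. Norbury \cite{Nor},
extending Jarvis's radial construction of monopoles \cite{Jar}, obtained an
injection from spheres to instantons. This is Theorem~\ref{th:main} below.
Unitary groups have since been treated by the Nahm transform \cite{CH,Tak}, and
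Foscolo and Ross \cite{FR} have constructed calorons for all semisimple groups
by gluing, when the circle is small and the holonomy generic. We know of no
proof besides Norbury's that covers all groups and all orbits.

That proof starts from an approximate instanton and runs the Hermitian
Yang--Mills heat flow on a two-parameter family of domains with boundary. It
needs the long-time theory of the flow, a heat kernel estimate, and a limit in
each parameter. The resulting bound on the solution grows at infinity, so
finiteness of the energy takes a further argument.

We keep Norbury's approximate instanton, but first adjust it to be asymptotic
to a Dirac monopole. The remaining correction is then \emph{bounded}, and can
be found by one continuity argument on the whole space. Finite energy is
automatic, because the curvature is bounded on an end of finite volume. Apart
from linear elliptic theory we quote only two results: Grothendieck's splitting
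theorem and Uhlenbeck's local Coulomb gauge.

The individual techniques are known. Splitting the bundle on the sphere at
infinity is familiar for monopoles \cite{Jar,MS}. The perturbed equation
(\ref{eq:pert}), and the way of finding its first solution, are due to
Uhlenbeck and Yau \cite{UY}. Barriers coming from the Poisson equation were
used by Ni and Ren \cite{NR}. The gradient estimate is of Calabi's type. It
appears in \cite{ZZZ}, where the perturbed equation is solved on non-compact
manifolds by heat flow and exhaustion. Section~\ref{sec:inj} is a Fourier
version of Norbury's growth argument.

\section{Loop groups}

The group $LG$ of smooth maps $S^1\to G$ acts on connections $\partial_t+\xi$
over the circle by
\[ \gamma\cdot\xi=\gamma\xi\gamma^{-1}-(\partial_t\gamma)\gamma^{-1},
\qquad \xi\in L\g. \]
The orbit of $\xi$ is denoted $LG\cdot(\xi,\mu)$, and a map $f$ from $S^2$ to
the orbit is \emph{based} if $f(\infty)=\xi$. Let $o$ be the point $(0,0)$ of
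$S^1\times\R^3$. The \emph{moduli space} is the set of periodic instantons
modulo gauge transformations $k$ with $k(o)=1$.

\begin{thm}[Norbury]\label{th:main}
Let $\xi\in L\g$ and $\mu>0$. Each holomorphic map
$f:S^2\to LG\cdot(\xi,\mu)$ gives rise to a periodic instanton $B_f$, and
$f\mapsto[B_f]$ maps

(i) the set of based holomorphic maps $S^2\to LG\cdot(\xi,\mu)$ injectively into

(ii) the moduli space of instantons on $S^1_{1/\mu}\times\R^3$.
\end{thm}

In \cite{Nor} gauge transformations are required to become independent of $t$
at infinity. Adding this requirement makes the gauge group smaller, so it
preserves injectivity. The frame at $o$ is implicit in \cite{Nor}, where the
bundles are framed along $S^1\times\{0\}$. Some frame is needed in either
construction, since conjugating $f$ by a constant that commutes with $\xi$
merely conjugates the instanton. The unframed moduli space is dealt with in
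Section~\ref{sec:inj}.

\subsection{The complex structure on an orbit}

The stabiliser $Z_\xi$ consists of the loops with
$\partial_t\gamma=[\gamma,\xi]$. Such a loop is determined by $\gamma(0)$, so
$Z_\xi$ is a compact Lie group. The operator
\[ D=-i(\partial_t+\ad\xi) \]
on $L\g^c$ is elliptic and self-adjoint, and its kernel is the complexified Lie
algebra of $Z_\xi$. Let $\mathcal P\subset L\g^c$ be the closed span of the
eigenspaces with eigenvalue $\geq0$.

A smooth map $f:S^2\to LG\cdot(\xi,\mu)=LG/Z_\xi$ is locally of the form
$\tilde f\cdot\xi$, with $\tilde f$ a smooth map to $LG$. It is
\emph{holomorphic} if, in a holomorphic coordinate $w$,
\[ \eta=\tilde f^{-1}\partial_{\bar w}\tilde f\quad\text{takes values in }
\mathcal P. \]
This is the usual complex structure \cite{PS,Nor}. For example, if $\xi$ is
constant and $\|\ad\xi\|<\mu$, then $\mathcal P$ consists of the loops that
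extend holomorphically over the disk with value at the centre in the parabolic
subalgebra determined by $\xi$.

\section{Instantons over $S^2\times\Sigma$}

Let $r$ be the radius in $\R^3$, and call the circle $r=0$ the \emph{axis}. On
its complement, the flat metric divided by $r^2$ is the K\"ahler product
\[ X=S^2\times\Sigma,\qquad
\Sigma=\{\zeta=t+ir: r>0\}\big/\tfrac{2\pi}{\mu}\mathbf Z, \]
of the unit sphere and the hyperbolic metric $|d\zeta|^2/r^2$. Norms and
derivatives refer to this metric unless we say otherwise. Laplacians are
non-negative, so $\Delta=-r^2\partial_r^2$ on functions of $r$, and
$\Delta_A=\nabla_A^*\nabla_A$.

Call a $G$-connection $A$ \emph{integrable} if $F_A^{0,2}=0$, and put
$K(A)=i\Lambda F_A$. Anti-self-duality is conformally invariant, and on $X$ it
says that $A$ is integrable and $K(A)=0$. A map $g:X\to G^c$ acts on
connections by
\[ \db_{g\cdot A}=g\circ\db_A\circ g^{-1},\qquad
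\partial_{g\cdot A}=(g^*)^{-1}\circ\partial_A\circ g^*. \]
This extends the gauge action and preserves integrability. An infinitesimal
transformation $\phi:X\to i\g$ changes $A$ by $\partial_A\phi-\db_A\phi$, so
the K\"ahler identities give
\begin{equation}\label{eq:lin}
\frac{d}{d\tau}\Big|_{\tau=0}K(e^{\tau\phi}\cdot A)=\Delta_A\phi .
\end{equation}
For $s:X\to i\g$ put $A_\tau=e^{\tau s}\cdot A$. Then
$\frac{d}{d\tau}K(A_\tau)=\Delta_{A_\tau}s$. Pair this with $s$ and integrate:
\begin{equation}\label{eq:key}
\langle K(e^s\cdot A)-K(A),s\rangle
=\tfrac12\Delta|s|^2+\int_0^1|\nabla_{A_\tau}s|^2\,d\tau .
\end{equation}
Since $|\nabla_{A_\tau}s|\geq|d|s||$, it follows that
\begin{equation}\label{eq:kato}
|s|\,\Delta|s|\leq\langle K(e^s\cdot A)-K(A),s\rangle
\qquad\text{where }s\neq0.
\end{equation}

\subsection{Approximate instantons}

Let $f$ be holomorphic. As $\eta$ lies in $\mathcal P$, we may form
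$\eta(r)=e^{-rD}\eta$ for $r\geq0$. By the eigenfunction expansion, $\eta(r)$
is smooth up to $r=0$. As $r\to\infty$ it converges exponentially, with all
derivatives, to the projection $\eta_\infty$ of $\eta$ onto $\ker D$. Following
\cite{Nor}, define
\[ A_f=\tilde f\cdot\big(\xi\,dt+\eta(r)\,d\bar w-\eta(r)^*dw\big). \]
Any other local lift is $\tilde fk$ with $k$ valued in $Z_\xi$, and it replaces
$\eta$ by $k^{-1}\eta k+k^{-1}\partial_{\bar w}k$. Conjugation by $k$ commutes
with $D$ and the last term lies in $\ker D$, so $\eta(r)$ and $\eta_\infty$
obey the same rule. This has two consequences. First, $A_f$ is globally
defined. Second, $a=\eta_\infty d\bar w-\eta_\infty^*dw$ is a connection on the
$Z_\xi$-bundle $Q\to S^2$ whose local sections are the lifts $\tilde f$.

The $(0,2)$-curvature of $A_f$ is a multiple of $(\partial_r+D)\eta(r)=0$, so
$A_f$ is integrable. At $r=0$ we have
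$\eta\,d\bar w-\eta^*dw=\tilde f^{-1}d_{S^2}\tilde f$. Hence
\begin{equation}\label{eq:Af}
A_f=f\,dt+b,
\end{equation}
where $b$ has components only along $S^2$, is smooth up to $r=0$, and vanishes
there. In an orthonormal frame made of $r\partial_t$, $r\partial_r$ and vector
fields on $S^2$, each component of $A_f$ is thus $r$ times a function smooth up
to $r=0$. So the matrix-valued form $A_f$ and all its derivatives are $O(r)$ as
$r\to0$.

\begin{prop}\label{pr:model}
There is a map $g_0:X\to G^c$, equal to $1$ for $r\leq1$ and with $g_0^{\pm1}$
of polynomial growth in $r$, such that $A'=g_0\cdot A_f$ satisfies
\begin{equation}\label{eq:good}
|\nabla_{A'}^jF_{A'}|\leq C_j,\qquad
|\nabla_{A'}^jK(A')|\leq C_j\min(r,1/r)\qquad(j\geq0).
\end{equation}
\end{prop}

\begin{proof}
Grothendieck's theorem \cite{Gro} says that a holomorphic principal bundle over
$S^2$ with connected reductive group reduces holomorphically to a maximal
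torus. Apply it to the complexification of $(Q,a)$, which reduces to the
identity component of its group because $S^2$ is simply connected. Every
holomorphic line bundle over $S^2$ has a metric of constant curvature. Hence
there is a section $\beta$ of $i\ad Q$ such that $a'=e^\beta\cdot a$ has
curvature $-i\kappa\,\vol_{S^2}$, with $\kappa$ an $a'$-parallel section of
$i\ad Q$.

Through the lifts $\tilde f$, we regard $\beta$ and $\kappa$ as maps $X\to i\g$
independent of $r$. In the gauge $\tilde f$ they take values in $\ker D$, and
so in that gauge
\[ B_\infty:=r^{-\kappa}e^\beta\cdot(\xi\,dt+a)=(\xi+i\kappa/r)\,dt+a'. \]
This is a Dirac monopole. Its curvature $-i\kappa(\vol_{S^2}-\vol_\Sigma)$ is
parallel and anti-self-dual.

Take a smooth $\chi(r)$ equal to $0$ for $r\leq1$ and to $1$ for $r\geq2$, and
put $g_0=r^{-\chi\kappa}e^{\chi\beta}$. For $r\geq2$ the $(0,1)$-part of
$A'-B_\infty$ is $g_0(\eta(r)-\eta_\infty)g_0^{-1}d\bar w$, which decays
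exponentially with all derivatives. For $r\leq1$ we have $A'=A_f$, whose
curvature is $O(r)$ with all derivatives.
\end{proof}

\section{Construction}

We now solve the equation on $X$, and then extend the solution over the axis.

\subsection{The continuity method}

\begin{prop}\label{pr:solve}
Let $A'$ be an integrable connection satisfying (\ref{eq:good}). There is a
smooth $g_1:X\to G^c$ with $g_1^{\pm1}$ bounded, such that $K(g_1\cdot A')=0$
and
\[ |\nabla_{A'}^j(g_1-1)|\leq C_j\min(r^{3/4},1)\qquad(j\geq0). \]
\end{prop}

\begin{proof}
Put $A=e^{K(A')}\cdot A'$. The form $A-A'$ is $O(\min(r,1/r))$ with all
derivatives, so $A$ also satisfies (\ref{eq:good}). Consider the equation
\begin{equation}\label{eq:pert}
K(e^s\cdot A)+\epsilon s=0,\qquad s:X\to i\g .
\end{equation}
When $\epsilon=1$ it has the solution $s=-K(A')$. We shall decrease $\epsilon$
to $0$.

Define H\"older norms as suprema over the unit balls of the universal cover
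$S^2\times\mathbf H^2$, trivialising over each ball by $A$-parallel transport
from its centre. The balls are all isometric, and by (\ref{eq:good}) the
connection matrices are uniformly bounded in every $C^j$. Interior elliptic
estimates therefore hold with uniform constants. We need two lemmas.

\begin{lemma}\label{le:max}
Let $c>0$ and $M\geq0$. Suppose that $v:X\to\R$ is continuous and bounded
above, and that where $v>0$ it is $C^2$ and satisfies $\Delta v+cv\leq M$. Then
$v\leq M/c$.
\end{lemma}

\begin{proof}
The function $\rho=\log(r+1/r)$ is positive and proper, and
$|\Delta\rho|\leq2$. For $\delta>0$ the function $v-\delta\rho$ attains its
maximum. If the maximum is positive, then at that point $\Delta v\geq-2\delta$,
and so $cv\leq M+2\delta$. Thus $v-\delta\rho\leq(M+2\delta)/c$ everywhere. Let
$\delta\to0$.
\end{proof}

\begin{lemma}\label{le:est}
A solution $s\in C^{2,1/2}$ of (\ref{eq:pert}) with $0<\epsilon\leq1$ is
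smooth, and satisfies $|s|\leq C\min(r^{3/4},1)$ and $|\nabla_A^js|\leq C_j$,
with constants independent of $s$ and $\epsilon$.
\end{lemma}

\begin{proof}
Put $B=e^s\cdot A$ and $h=e^{2s}$. Since
$e^{-s}F_Be^s=F_A+\db_A(h^{-1}\partial_Ah)$, equation (\ref{eq:pert}) is
\begin{equation}\label{eq:h}
i\Lambda\db_A\partial_Ah
=i\Lambda\big((\db_Ah)h^{-1}\wedge\partial_Ah\big)-h\big(K(A)+\epsilon s\big).
\end{equation}
The left side has principal part $\frac12\Delta$, so $s$ is smooth.

\emph{The bound on $s$.} The bounded function $u=C(r/(1+r))^{3/4}$ satisfies
\[ \Delta u=\frac{3(1+8r)}{16(1+r)^2}\,u\geq|K(A)| \]
if $C$ is large, by (\ref{eq:good}). By (\ref{eq:kato}),
$\Delta|s|+\epsilon|s|\leq|K(A)|$ where $s\neq0$. Lemma~\ref{le:max}, applied
to $|s|-u$ with $M=0$, gives $|s|\leq u$.

\emph{The bound on $\nabla_As$.} Define a $(1,0)$-form $\alpha$ by
$d_B=e^s\circ d_A\circ e^{-s}+\alpha$. With $x=\ad s$ we have
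\[ \alpha=2\,\frac{\sinh x}{x}\,\partial_As,\qquad
\partial_{A_\tau}s=e^{-\tau x}\partial_As. \]
As $s$ is Hermitian and uniformly bounded, $|\alpha|$ is uniformly comparable
to $|\nabla_{A_\tau}s|$ for $0\leq\tau\leq1$. So (\ref{eq:key}) gives
\begin{equation}\label{eq:one}
\Delta|s|^2\leq C-C^{-1}|\alpha|^2 .
\end{equation}

Put $R=e^sF_Ae^{-s}$, so that $\db_B\alpha=F_B-R$. Work in holomorphic normal
coordinates at a point, write $\nabla=\nabla_B$, and sum over $m$. Since
$F_B^{2,0}=0$, the Bianchi identity gives
\[ \nabla_m\nabla_{\bar m}\alpha_l
=\nabla_l(F_B)_{\bar mm}
-e^s\big(\nabla_{A,m}(F_A)_{\bar ml}\big)e^{-s}-[\alpha_m,R_{\bar ml}]. \]
Here $(F_B)_{\bar mm}$ is a constant multiple of $K(B)=-\epsilon s$, so the
right side is bounded by $C(1+|\alpha|)$. Exchanging $\nabla_m$ and
$\nabla_{\bar m}$ introduces only $K(B)$ and the Ricci curvature of $X$, both
bounded, acting on $\alpha$. Hence $|\Delta_B\alpha|\leq C(1+|\alpha|)$, and
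\begin{equation}\label{eq:two}
\Delta|\alpha|^2\leq C(1+|\alpha|^2).
\end{equation}
By (\ref{eq:one}) and (\ref{eq:two}), the function $v=|\alpha|^2+N|s|^2$
satisfies $\Delta v+v\leq C$ for a large fixed $N$. It is bounded, because
$s\in C^{2,1/2}$. Lemma~\ref{le:max} now bounds it uniformly.

\emph{Higher derivatives.} The right side of (\ref{eq:h}) is now uniformly
bounded. Interior $L^p$ estimates bound $h$ in $C^{1,1/2}$, and Schauder
estimates then bound each further derivative.
\end{proof}

Let $I$ be the set of $\epsilon\in(0,1]$ for which (\ref{eq:pert}) has a
solution in $C^{2,1/2}$. It contains $1$, and it is closed in $(0,1]$ by
Lemma~\ref{le:est} and the Arzel\`a--Ascoli theorem.

To see that $I$ is open, we linearise the left side of (\ref{eq:pert}), a
smooth map $C^{2,1/2}\times\R\to C^{0,1/2}$, at a solution. For a variation
$\dot s$, the Hermitian and skew-Hermitian parts of
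$(e^s)\dot{}\,e^{-s}=x^{-1}(e^x-1)\dot s$ are
\[ \phi=\frac{\sinh x}{x}\,\dot s,\qquad \omega=\frac{\cosh x-1}{x}\,\dot s. \]
By (\ref{eq:lin}) and gauge equivariance, the derivative in $s$ is
\[ \Delta_B\phi+[\omega,K(B)]+\epsilon\dot s
=\Delta_B\phi+\epsilon(\cosh x)\dot s
=\Delta_B\phi+\epsilon\,(x\coth x)\phi=:T\phi. \]
The map $\dot s\mapsto\phi$ is an isomorphism, and $x\coth x\geq1$ because $x$
is self-adjoint. If $T\phi=\psi$, then $\Delta|\phi|+\epsilon|\phi|\leq|\psi|$
where $\phi\neq0$. So Lemma~\ref{le:max} shows that $T$ is injective on
$C^{2,1/2}$. Given $\psi\in C^{0,1/2}$, solve the positive linear equation
$T\phi=\psi$ on $1/m\leq r\leq m$ with zero boundary values. These solutions
satisfy $|\phi|\leq\epsilon^{-1}\sup|\psi|$, and by the interior Schauder
estimate a subsequence converges, as $m\to\infty$, to a solution in
$C^{2,1/2}$. Thus $T$ is invertible, and $I$ is open by the implicit function
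theorem.

Hence $I=(0,1]$. Letting $\epsilon\to0$ along a subsequence gives a solution of
$K(e^s\cdot A)=0$ with the bounds of Lemma~\ref{le:est}. Finally, regard
(\ref{eq:h}) with $\epsilon=0$ as a linear equation for $h-1$, treating
$(\db_Ah)h^{-1}$ as a coefficient. Its coefficients are bounded with all
derivatives, its inhomogeneous term $hK(A)$ is $O(r)$ with all derivatives, and
$h-1=O(r^{3/4})$. On a unit ball $r$ varies by a bounded factor, so Schauder
estimates give $\nabla_A^j(h-1)=O(r^{3/4})$. Take $g_1=e^se^{K(A')}$.
\end{proof}

\subsection{Extension over the axis}

\begin{prop}\label{pr:exist}
For every holomorphic $f:S^2\to LG\cdot(\xi,\mu)$ there is a periodic instanton
$B_f$ which equals $g_f\cdot A_f$ off the axis. Here
$g_f:S^1\times\R^3\to G^c$ is continuous, smooth off the axis and $G$-valued on
it, $g_f(o)=1$, and $g_f^{\pm1}$ have polynomial growth.
\end{prop}

\begin{proof}
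Let $B=g_1g_0\cdot A_f$, which is anti-self-dual off the axis. The map $g_1g_0$
tends uniformly to $1$ as $r\to0$. For $r\leq1$ the matrix-valued form $B$ and
its first derivatives are $O(r^{3/4})$, since this holds for $A_f$ and for all
derivatives of $g_1-1$. In the \emph{flat} metric this says
\[ |B|=O(r^{-1/4}),\qquad |\nabla B|=O(r^{-5/4}). \]
Both are locally in $L^p$ for $p=9/4$, as $5p/4<3$. Almost every line in each
coordinate direction misses the axis, so $B\in W^{1,p}_{\rm loc}(S^1\times\R^3)$.

Uhlenbeck's theorem \cite[Theorem 1.3]{Uhl} says that, for $2<p<4$, a $W^{1,p}$
connection on a four-ball whose curvature is small enough in $L^2$ can be put
in Coulomb gauge $d^*B=0$ by a $W^{2,p}$ gauge transformation. Apply it on
small balls centred on the axis. In Coulomb gauge the anti-self-duality
equation is elliptic, and the connection is smooth. The gauge transformations
are continuous, since $p>2$, and a $W^{2,p}$ gauge transformation between smooth
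connections is smooth. So $B$ extends to a smooth connection on a smooth bundle
over $S^1\times\R^3$, and our trivialisation extends continuously over the
axis. Approximate this trivialisation by a smooth one that agrees with it at
$o$ and for $r\geq1$. If $k_0$ is the change of trivialisation, put
$B_f=k_0\cdot B$ and $g_f=k_0g_1g_0$.

It remains to bound the energy on $r\geq1$. There $F_B$ is bounded in the
metric of $X$, by Propositions~\ref{pr:model} and~\ref{pr:solve}. This part of
$X$ has finite volume, and the energy is conformally invariant.
\end{proof}

\section{Injection}\label{sec:inj}

\begin{prop}\label{pr:inj}
Let $f_1,f_2:S^2\to LG\cdot(\xi,\mu)$ be holomorphic, and let $B_{f_1},B_{f_2}$
be as in Proposition~\ref{pr:exist}. If $B_{f_2}=k\cdot B_{f_1}$ for a gauge
transformation $k$, then $f_2=\gamma\cdot f_1$ for some $\gamma\in LG$ with
$\gamma(0)=k(o)$. Conversely, if $f_2=\gamma\cdot f_1$ with $\gamma\in LG$,
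then $B_{f_2}=k\cdot B_{f_1}$ for some $k$ with $k(o)=\gamma(0)$.
\end{prop}

\begin{proof}
Given $k$, put $p=g_{f_2}^{-1}kg_{f_1}$ and $q=(p^*)^{-1}$. Both have
polynomial growth, and they restrict on the axis to the same continuous loop
$\gamma$ in $G$, with $\gamma(0)=k(o)$. Fix $w\in S^2$, and consider the
self-adjoint elliptic operator
\[ L\psi=-i\big(\partial_t\psi+f_2(w)\psi-\psi f_1(w)\big) \]
on loops of $n\times n$ matrices. By (\ref{eq:Af}), the equation
$p\cdot A_{f_1}=A_{f_2}$ gives on $\{w\}\times\Sigma$
\[ \partial_rp=-Lp,\qquad \partial_rq=Lq. \]
If $L\psi=\lambda\psi$, then the inner products in $L^2(S^1)$ satisfy
\[ \langle p(r),\psi\rangle=e^{-\lambda r}\langle\gamma,\psi\rangle,\qquad
\langle q(r),\psi\rangle=e^{\lambda r}\langle\gamma,\psi\rangle. \]
Neither grows exponentially, so $\langle\gamma,\psi\rangle=0$ unless
$\lambda=0$. Hence $\gamma$ lies in $\ker L$. This says that $\gamma$ is smooth
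and $f_2(w)=\gamma\cdot f_1(w)$, and $w$ was arbitrary.

Conversely, if $f_2=\gamma\cdot f_1$ then $A_{f_2}=\gamma\cdot A_{f_1}$. So
$g_{f_2}\gamma g_{f_1}^{-1}$ carries $B_{f_1}$ to $B_{f_2}$. Write it in polar
form $ke^\sigma$. Then $\sigma$ vanishes on the axis and is $O(\log r)$ at
infinity, and (\ref{eq:kato}) gives $\Delta|\sigma|\leq0$ where $\sigma\neq0$.
Since $\Delta\sqrt r>0$, the function $|\sigma|-\delta\sqrt r$ cannot have a
positive maximum for any $\delta>0$. Hence $\sigma=0$. The continuous map $k$
satisfies $dk=kB_{f_1}-B_{f_2}k$ off the axis, hence weakly across it, and so
it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{pr:exist} provides $B_f$. By Proposition~\ref{pr:inj} with
$\gamma=1$, its class does not depend on the choices made. If $f_1$ and $f_2$
are based and $[B_{f_1}]=[B_{f_2}]$, then $f_2=\gamma\cdot f_1$ with
$\gamma(0)=1$. Evaluating at $\infty$ shows that $\gamma\in Z_\xi$. Therefore
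$\gamma=1$ and $f_1=f_2$.
\end{proof}

\noindent\emph{Remark.} If the frame at $o$ is forgotten,
Proposition~\ref{pr:inj} shows that two based maps give equivalent instantons
exactly when they lie in one $Z_\xi$-orbit. An injection of sets from (i) to
the unframed moduli space still exists, because there are as many orbits as
maps. Indeed, there is at most a continuum of maps. If some $f$ is
non-constant, then its translates $f(w+c)$, $c\in\mathbf C$, lie in distinct
orbits, since the $Z_\xi$-invariant function $\|\partial_wf\|_{L^2(S^1)}$ is
non-zero and tends to $0$ as $w\to\infty$.

\section{Boundary conditions}

Propositions~\ref{pr:model} and~\ref{pr:solve} show that $B_f-B_\infty$ is
bounded on $r\geq2$, with all its $B_\infty$-covariant derivatives, in the
metric of $X$. In the flat metric and the gauge $\tilde f$, the Higgs field and
curvature of $B_f$ therefore satisfy
\[ |\Phi-\xi|=O(1/r),\qquad |\nabla_{B_f}(\Phi-\xi)|=O(1/r^2),\qquad
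|F_{B_f}|=O(1/r^2), \]
uniformly in $t$. The first two estimates are among the boundary conditions
conjectured in \cite[\S6]{Nor}. In the original gauge the first reads
$\Phi=f(w)+O(1/r)$, so the base point $\xi$ is the limit of the Higgs field
along the ray $w=\infty$. Whether every periodic instanton arises from a
holomorphic sphere is the other half of the conjecture of Garland and Murray.
It is not part of Theorem~\ref{th:main}, and we do not address it.

\begin{thebibliography}{99}
\small
\bibitem{CH} B. Charbonneau and J. Hurtubise, Calorons, Nahm's equations on
$S^1$ and bundles over $\mathbf P^1\times\mathbf P^1$,
\emph{Comm. Math. Phys.} 280 (2008), 315--349.
\bibitem{FR} L. Foscolo and C. Ross, Calorons and constituent monopoles,
arXiv:2207.08705.
\bibitem{GM} H. Garland and M. K. Murray, Kac--Moody monopoles and periodic
instantons, \emph{Comm. Math. Phys.} 120 (1988), 335--351.
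\bibitem{Gro} A. Grothendieck, Sur la classification des fibr\'es holomorphes
sur la sph\`ere de Riemann, \emph{Amer. J. Math.} 79 (1957), 121--138.
\bibitem{Jar} S. Jarvis, A rational map for Euclidean monopoles via radial
scattering, \emph{J. Reine Angew. Math.} 524 (2000), 17--41.
\bibitem{MS} M. K. Murray and M. A. Singer, A note on monopole moduli spaces,
\emph{J. Math. Phys.} 44 (2003), 3517--3531.
\bibitem{Nahm} W. Nahm, Self-dual monopoles and calorons, in \emph{Group
Theoretical Methods in Physics}, Springer, 1984, 189--200.
\bibitem{NR} L. Ni and H. Ren, Hermitian--Einstein metrics for vector bundles
on complete K\"ahler manifolds, \emph{Trans. Amer. Math. Soc.} 353 (2001),
441--456.
\bibitem{Nor} P. Norbury, Periodic instantons and the loop group,
\emph{Comm. Math. Phys.} 212 (2000), 557--569.
\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University
Press, 1986.
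\bibitem{Tak} Y. Takayama, Nahm's equations, quiver varieties and parabolic
sheaves, \emph{Publ. Res. Inst. Math. Sci.} 52 (2016), 1--41.
\bibitem{Uhl} K. Uhlenbeck, Connections with $L^p$ bounds on curvature,
\emph{Comm. Math. Phys.} 83 (1982), 31--42.
\bibitem{UY} K. Uhlenbeck and S.-T. Yau, On the existence of
Hermitian--Yang--Mills connections in stable vector bundles,
\emph{Comm. Pure Appl. Math.} 39 (1986), S257--S293.
\bibitem{ZZZ} C. Zhang, P. Zhang and X. Zhang, Higgs bundles over non-compact
Gauduchon manifolds, arXiv:1804.08994.
\end{thebibliography}

\end{document}
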